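\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathsf E}

\title{On Sidon subsets of convex sets and sums of convex images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center} Annotation. \end{center}

{\it\small
We construct convex sets of $n$ integers whose Sidon subsets all have $O(n^{2/3})$ elements.
This answers a question of Bloom, F\"uhrer and Roche--Newton, and the exponent is optimal if the energy conjecture for convex sets is true.
For every $k$ we also construct a function $f$ with $k+1$ positive derivatives and arbitrarily large sets $A$ such that both $A+A$ and $f(A)+f(A)$ have $O_k(|A|^{2-1/(k+1)})$ elements.
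}

\section{Introduction}

A finite set of reals is called \emph{convex} if the gaps between its consecutive elements strictly increase.
Erd\H{o}s conjectured (see \cite{H}) that every convex set satisfies $|A\pm A|\ge |A|^{2-o(1)}$.
Shkredov \cite{Sh} obtained the exponent $58/37$ for sums, and recently Cushman, Demeter and Wu \cite{CDW} reached $8/5$ for sums and $5/3$ for differences.
The stronger \emph{energy conjecture} \cite[Conjecture 1]{BFR} asserts that $\E(A)\le |A|^{2+o(1)}$.

We do not settle these conjectures or improve the known lower bounds.
Our results are constructions, and they show how much additive structure is compatible with convexity.

Let $S(A)$ be the largest size of a Sidon subset of $A$.
The following was proved by Bloom, F\"uhrer and Roche--Newton \cite{BFR}.

\begin{theorem}\label{t:BFR}
Every convex set satisfies $S(A)\ge |A|^{77/150-o(1)}$, and there are arbitrarily large convex sets with $S(A)\ll |A|^{3/4}$.
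\end{theorem}

Under the energy conjecture, their argument gives $S(A)\ge |A|^{2/3-o(1)}$ for every convex set.
They suggested that the exponent $3/4$ could be lowered to $2/3$, but were unable to complete such a construction.
Our main result provides one.
It also shows that every subset above this size has, up to a constant, at least as many nontrivial additive quadruples as a random subset of $\{1,\dots,n^2\}$ of the same cardinality.

\begin{theorem}\label{t:main}
There are absolute constants $c,C>0$ such that for every $n$ one can find a convex set $A\subset\Z$, $|A|=n$, with the following property.
If $B\subseteq A$ and $|B|\ge Cn^{2/3}$, then
$$
 \E(B)\ge 2|B|^2-|B|+c\,\frac{|B|^4}{n^2}\,.
$$
In particular, $S(A)\ll n^{2/3}$.
\end{theorem}

The second problem studied in \cite{Sh} goes back to Elekes, Nathanson and Ruzsa \cite{ENR}.
It concerns a set and its image under a strictly convex function $f$.
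It is shown in \cite{Sh} that
$$
 \max\{|A+A|,\,|f(A)+f(A)|\}\ge |A|^{100/79-o(1)}\,,
$$
and the exponent has been improved several times since, see the references in \cite{KR}.
A limit is set by Jarn\'{\i}k's convex lattice polygons \cite{J}, as explained in \cite{KR}.

\begin{theorem}\label{t:J}
There are arbitrarily large sets $A$ and strictly convex functions $f$ such that
$\max\{|A+A|,|f(A)+f(A)|\}\ll |A|^{3/2}$.
\end{theorem}

This example relies on the absence of any condition on the third derivative.
Schmidt \cite{Sch} conjectured that a strictly convex graph with monotone $f''$ contains at most $N^{1/2+o(1)}$ points of an $N\times N$ integer grid.
If so, placing $A$ and $f(A)$ in one short progression gives no power saving for such functions.
We show that a large saving is nevertheless possible.

\begin{theorem}\label{t:functions}
For every $k\ge1$ there is a smooth function $f:\R\to\R$ with $f',f'',\dots,f^{(k+1)}>0$ and the following property.
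For all positive integers $M,L$ there is a set $A\subset\R$, $|A|=ML$, such that
$$
 |A\pm A|\le \frac{2|A|^2}{M}\,,\qquad |f(A)\pm f(A)|\ll_k M^k|A|\,.
$$
In particular, for $L=M^k$,
$$
 \max\{|A\pm A|,\,|f(A)\pm f(A)|\}\ll_k |A|^{2-\frac1{k+1}}\,.
$$
\end{theorem}

The case $k=1$ recovers the exponent of Theorem \ref{t:J}, and the next exponents are $5/3$ and $7/4$.
The sum--product problem is the case $f(x)=e^x$.
So an argument which uses only the signs of the first three derivatives of $f$ cannot give a sum--product exponent above $5/3$.
The counterexample to the real sum--product conjecture in \cite{BSSZ} gives a small saving for all $k$ at once (the explicit exponent $1.95835$ is obtained in \cite{ZZW}).
Theorem \ref{t:functions} is elementary, and for small $k$ its saving is much larger.

The same method shows that no fixed order of convexity forces Sidon subsets of almost linear size.
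Definition \ref{d:convex} below explains the term $k$--convex.

\begin{theorem}\label{t:higher}
For all $k,n\ge1$ there is a $k$--convex set $A\subset\R$, $|A|=n$, with
$$
 S(A)\ll_k n^{1-\frac1{3k+3}}\,.
$$
\end{theorem}

Our constructions join blocks of slowly increasing slope.
This idea comes from Ruzsa and Zhelezov \cite{RZ} and from \cite{BFR}, and the proof of Theorem \ref{t:higher} is a smooth version of the construction of progressions in \cite{BFR}.
In \cite{BFR} each block is made strictly convex by a quadratic function of the \emph{index} of a point.
For Theorem \ref{t:main} we use instead an exponential function of its rounded \emph{position}, which keeps different blocks aligned.
The sets in Theorem \ref{t:functions} are related to the example of Balog and Wooley \cite{BW}, with its geometric progression replaced by rational approximations having a common denominator.

\section{Notation}

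For a finite set $B\subset\R$ we write $r_B(x)$ for the number of pairs $(b,b')\in B^2$ with $b-b'=x$.
The \emph{additive energy} $\E(B)=\sum_x r_B(x)^2$ counts the solutions of
$$
 b_1-b_2=b_3-b_4\,,\qquad b_1,b_2,b_3,b_4\in B\,.
$$
A solution is \emph{trivial} if $b_1=b_2$ or $b_1=b_3$.
There are exactly $2|B|^2-|B|$ trivial solutions, and $B$ is a \emph{Sidon set} if there are no others.

For a sequence $(a_i)$ put $\Delta a_i=a_{i+1}-a_i$, and let $\Delta^r$ be the $r$th iterate of $\Delta$.
We write $X\ll Y$ if $X\le CY$ for an absolute constant $C$.
A subscript $k$ means that the constant may depend on $k$.

\section{The main definitions}

The following notion of higher convexity is essentially that of \cite{HRR}.

\begin{definition}\label{d:convex}
A set $\{a_1<\dots<a_n\}$ is {\bf $k$--convex} if $\Delta^r a_i>0$ whenever $1\le r\le k+1$ and $i+r\le n$.
A smooth function $f:\R\to\R$ is {\bf $k$--convex} if $f^{(r)}>0$ for $1\le r\le k+1$.
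\end{definition}

Thus $1$--convex sets are the convex sets.
By the mean value theorem, a $k$--convex function maps every finite arithmetic progression to a $k$--convex set.

Sequences whose gaps are allowed to repeat can have a great deal of additive structure.
The next definition lets us break the ties while keeping part of that structure.

\begin{definition}\label{d:label}
Let $x_1<\dots<x_n$ be integers with $\Delta^2x_i\ge0$ for all $i$.
A {\bf labelling} of this sequence with $L$ labels is a sequence $j_1,\dots,j_n\in\{0,\dots,L-1\}$ such that
$$
 \Delta^2x_i=0\quad\Longrightarrow\quad j_i<j_{i+1}<j_{i+2}\,.
$$
\end{definition}

\begin{lemma}\label{l:label}
Given such a labelling, the integers $a_i=2^Lx_i+2^{j_i}$ are increasing and form a convex set.
Moreover, $a_i-a_{i'}=2^L(x_i-x_{i'})$ whenever $j_i=j_{i'}$.
\end{lemma}

\begin{proof}
We have $\Delta a_i>2^L-2^{L-1}>0$ and
$$
 \Delta^2a_i=2^L\Delta^2x_i+2^{j_{i+2}}-2\cdot2^{j_{i+1}}+2^{j_i}\,.
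$$
If $\Delta^2x_i\ge1$, the first term is at least $2\cdot2^{j_{i+1}}$.
If $\Delta^2x_i=0$, then $j_{i+2}>j_{i+1}$, so the second term is at least $2\cdot2^{j_{i+1}}$.
In both cases $\Delta^2a_i\ge2^{j_i}>0$.
The last assertion is clear.
\end{proof}

Note that the labels may increase by irregular steps.
This is why we need powers of two: every subsequence of them is convex.

For functions we shall perturb the exponential on a family of separated intervals.

\begin{lemma}\label{l:glue}
For every $k\ge1$ there is $c_k\in(0,1)$ with the following property.
Let $0<\eta\le1$, and let $I_0,\dots,I_{M-1}\subseteq[0,1]$ be closed intervals at mutual distances at least $\eta$.
Let $J_l$ be the open $\eta/2$--neighbourhood of $I_l$, and let $\varphi_l$ be smooth functions with
\begin{equation}\label{f:glue}
 |\varphi_l^{(r)}(x)|\le c_k\,\eta^{k+1-r}\,,\qquad x\in J_l\,,\quad 0\le r\le k+1\,.
\end{equation}
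Then there is a $k$--convex function $f$ such that $f(x)=e^x+\varphi_l(x)$ on each $I_l$, $f(x)=e^x$ outside $[-1/2,3/2]$, and $0<f<4$ on $[0,1]$.
\end{lemma}

\begin{proof}
Fix a smooth function $w\ge0$ with integral $1$, supported in $[-1/8,1/8]$.
Let $\psi_l$ be the convolution of $\eta^{-1}w(x/\eta)$ with the indicator of the $\eta/4$--neighbourhood of $I_l$.
Then $\psi_l=1$ on $I_l$, the support of $\psi_l$ lies in $J_l$, and $|\psi_l^{(s)}|\ll_k\eta^{-s}$ for $0\le s\le k+1$.
Put
$$
 f(x)=e^x+\sum_l\psi_l(x)\varphi_l(x)\,.
$$
For $0\le r\le k+1$, Leibniz's rule and (\ref{f:glue}) give
$$
 |(\psi_l\varphi_l)^{(r)}|\ll_k c_k\sum_{s=0}^r\eta^{-s}\eta^{k+1-r+s}\ll_k c_k\,.
$$
Choose $c_k$ so small that the left side is always at most $1/3$.
The intervals $J_l$ are disjoint and lie in $[-1/2,3/2]$, where $e^x>1/3$.
Hence $f^{(r)}>0$ everywhere for $0\le r\le k+1$, and $f\le e+1/3<4$ on $[0,1]$.
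\end{proof}

\section{The proofs of the main results}

The heart of Theorem \ref{t:main} is a convex set which splits into few classes, all of whose internal differences lie in one small set.

\begin{lemma}\label{l:classes}
For every integer $m\ge2$ there are a convex set $A\subset\Z$ with $|A|\ge m^3/3$, a partition of $A$ into classes $A_j$, $0\le j<m^2$, and a set $D$ with $|D|\le4m^2$, such that $A_j-A_j\subseteq D$ for all $j$.
\end{lemma}

\begin{proof}
Write each integer $x\ge0$ uniquely as
$$
 x=l(x)\,m^3+j(x)\,m+e(x)\,,\qquad l(x)\ge0\,,\quad 0\le j(x)<m^2\,,\quad 0\le e(x)<m\,,
$$
and put $g(x)=m+2l(x)$.
Starting from $x_1=0$, define
$$
 x_{i+1}=
 \begin{cases}
  x_i+g(x_i) & \text{if } l(x_i+g(x_i))=l(x_i)\quad\text{(an inner step)},\\
  x_i+g(x_i)+1 & \text{otherwise}\quad\text{(a crossing step)}.
 \end{cases}
$$
Keep only the terms smaller than $m^4$.
They satisfy $l(x_i)\le m-1$, so the step from each of them is shorter than $3m$.
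Thus we keep at least $m^3/3$ terms.

Compare two consecutive steps.
\begin{itemize}
\item Suppose the first is a crossing step. It has length $g(x_i)+1$ and it increases $l$, so the second has length at least $g(x_i)+2$. Hence $\Delta^2x_i\ge1$.
\item Suppose the first is inner and the second is crossing. Then $\Delta^2x_i=1$.
\item Suppose both are inner. Then $\Delta^2x_i=0$. The three points have the same value of $l$ and both steps have length at least $m$, so $j(x_i)<j(x_{i+1})<j(x_{i+2})$.
\end{itemize}
Therefore $j_i=j(x_i)$ is a labelling with $L=m^2$ labels.

Let $A=\{a_i\}$ be the convex set given by Lemma \ref{l:label}, and put $A_j=\{a_i: j_i=j\}$.
If $j_i=j_{i'}$, then
$$
 a_i-a_{i'}=2^L\Big(\big(l(x_i)-l(x_{i'})\big)m^3+e(x_i)-e(x_{i'})\Big)\,.
$$
So we can take $D=\{2^L(um^3+v): u,v\in\Z,\ |u|,|v|<m\}$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{t:main}.}
Apply Lemma \ref{l:classes} with $m=\lceil(3n)^{1/3}\rceil$ and keep the $n$ smallest elements.
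They form a convex set, which we again call $A$.

For $B\subseteq A$, let $P$ be the number of ordered pairs of distinct elements of $B$ lying in a common class.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{f:P}
 P=\sum_j|B\cap A_j|^2-|B|\ge\frac{|B|^2}{m^2}-|B|\,.
\end{equation}
Suppose that $|B|\ge4m^2$. Then $P\ge 3|B|^2/(4m^2)\ge12m^2$.

For $d\in D$ let $p(d)$ be the number of these pairs with difference $d$, so that $\sum_{d\in D}p(d)=P$.
Two different pairs $(b_1,b_2)$, $(b_3,b_4)$ with the same difference give a solution of $b_1-b_2=b_3-b_4$ with $b_1\ne b_2$ and $b_1\ne b_3$.
A second application of Cauchy--Schwarz yields
$$
 \E(B)-(2|B|^2-|B|)\ge\sum_{d\in D}p(d)(p(d)-1)\ge\frac{P^2}{4m^2}-P\ge\frac{P^2}{6m^2}\ge\frac{3}{32}\cdot\frac{|B|^4}{m^6}\,.
$$
Since $m\ll n^{1/3}$, the theorem follows.
$\hfill\Box$

\medskip
The same count applies when each difference may be repeated.

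\begin{corollary}
Let $A$ be the set constructed above and let $K\ge1$.
If $B\subseteq A$ and $r_B(x)\le K$ for all $x\ne0$, then $|B|\ll K^{1/2}n^{2/3}$.
\end{corollary}

\begin{proof}
Here $P\le K|D|\le4Km^2$, and (\ref{f:P}) gives $|B|\le(1+2K^{1/2})m^2$.
\end{proof}

\begin{remark}
It is also asked in \cite{BFR} how large a subset $B$ with $|B+B|\le100|B|$ can be in a convex set of size $n$.
The maximum is placed there between $n^{1/2}$ and $n^{2/3}$, up to constants.
The answer $n^{1/2}$ already follows from the estimates in \cite[Section 3]{Sh}.
Write $B=f(I)$ with $f$ strictly convex and $I\subseteq C=\{1,\dots,n\}$.
Those estimates give
$$
 \E(B)\ll\big(|I+C|^2/|C|\big)^{1/2}|B|^2\ll n^{1/2}|B|^2\,,
$$
while $\E(B)\ge|B|^4/|B+B|\ge|B|^3/100$.
\end{remark}

We turn to higher convexity.

\medskip
\noindent{\bf Proof of Theorem \ref{t:functions}.}
First fix $M$ and $L$, and allow $f$ to depend on them.
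Put
$$
 \eta=\frac1{2M}\,,\qquad Q=\lceil 6c_k^{-1}\eta^{-k}\rceil\ll_k M^k\,,\qquad
 I_l=\Big[\frac lM,\frac lM+\eta\Big]\,,\quad 0\le l<M\,.
$$
Choose $u_l\in(QM)^{-1}\Z$ and $d_l\in Q^{-1}\Z$ with
$$
 |u_l-e^{l/M}|\le\frac1{QM}\,,\qquad |d_l-e^{l/M}|\le\frac1Q\,,
$$
and define
$$
 \varphi_l(x)=(u_l-e^{l/M})+(d_l-e^{l/M})(e^{x-l/M}-1)\,.
$$
On $J_l$ we have $|x-l/M|\le1/M\le1$, so $|e^{x-l/M}-1|\le2/M$ and $e^{x-l/M}\le3$.
Consequently, on $J_l$,
$$
 |\varphi_l|\le\frac3{QM}=\frac{6\eta}Q\le c_k\eta^{k+1}\,,\qquad
 |\varphi_l^{(r)}|\le\frac3Q\le c_k\eta^k\le c_k\eta^{k+1-r}\quad(1\le r\le k+1)\,.
$$
Lemma \ref{l:glue} gives a $k$--convex function $f$ with
\begin{equation}\label{f:piece}
 f(x)=u_l+d_l\,(e^{x-l/M}-1)\,,\qquad x\in I_l\,.
\end{equation}

Now let
$$
 X=\Big\{\frac lM: 0\le l<M\Big\}\,,\qquad
 Y=\Big\{\ln\Big(1+\frac j{2ML}\Big): 0\le j<L\Big\}\,,\qquad A=X+Y\,.
$$
Since $Y\subset[0,\eta)$, the set $A$ has exactly $L$ points in each $I_l$, and $|A|=ML$.
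Further,
$$
 |A\pm A|\le|X\pm X|\,|Y|^2\le2ML^2=\frac{2|A|^2}M\,.
$$
On the other hand, (\ref{f:piece}) gives
$$
 f\Big(\frac lM+\ln\Big(1+\frac j{2ML}\Big)\Big)=u_l+\frac{d_l\,j}{2ML}\in\frac1{2QML}\,\Z\,.
$$
These values lie in $(0,4)$, so $f(A)$ is contained in an arithmetic progression of length $8QML$.
Hence $|f(A)\pm f(A)|\le16QML\ll_k M^k|A|$.

It remains to make $f$ independent of $M$ and $L$.
Enumerate all pairs $(M,L)$ by $t=1,2,\dots$, and let $f_t$, $A_t$ be the function and the set just constructed for the $t$th pair.
Put $F(x)=e^{3t}f_t(x-3t)$ on $[3t-1,3t+2]$, and $F(x)=e^x$ for $x\le2$.
Since $f_t(x)=e^x$ outside $[-1/2,3/2]$, the function $F$ equals $e^x$ near every junction.
It is therefore smooth and $k$--convex.
Finally, $F(A_t+3t)=e^{3t}f_t(A_t)$, and translations and dilations do not change the sizes of sumsets or difference sets.
So $F$ has the required property.
$\hfill\Box$

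\medskip
\noindent{\bf Proof of Theorem \ref{t:higher}.}
We may assume that $n$ is large in terms of $k$.
Put
$$
 M=\big\lfloor(c_kn/5)^{\frac2{3k+3}}\big\rfloor\,,\qquad\eta=M^{-3/2}\,.
$$
Then $5\le M\le n^{1/3}$ and $5/n\le c_k\eta^{k+1}$.
For $0\le l\le M$ let
$$
 u_l=1+\frac{(e-1)\,l}M\,,\qquad i_l=\lceil n\ln u_l\rceil\,,
$$
so that $i_0=0$ and $i_M=n$.
The difference $\ln u_{l+1}-\ln u_l$ lies between $(e-1)/(eM)$ and $(e-1)/M$.
As $n/M$ is large, it follows that
\begin{equation}\label{f:length}
 \frac n{2M}\le i_{l+1}-i_l\le\frac{2n}M\,.
\end{equation}
Since $\eta<1/(2M)$, the intervals $I_l=[\,i_l/n,\ i_{l+1}/n-\eta\,]$, $0\le l<M$, are nonempty.
They lie in $[0,1]$ at mutual distances at least $\eta$.

Let $\varphi_l(x)=(u_le^{-i_l/n}-1)e^x$.
The coefficient of $e^x$ has absolute value at most $1/n$, and $e^x<5$ on $J_l$.
So $\varphi_l$ and all its derivatives are bounded by $5/n$ on $J_l$, and (\ref{f:glue}) holds.
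Lemma \ref{l:glue} gives a $k$--convex function $f$ with $f(x)=u_le^{x-i_l/n}$ on $I_l$.
The set
$$
 A=\{f(i/n): 0\le i<n\}
$$
is $k$--convex and has $n$ elements.

There are at most $M\eta n=nM^{-1/2}$ indices $i$ for which $i/n$ lies in none of the intervals $I_l$.
Any other index has the form $i=i_l+j$ with $i/n\in I_l$ and, by (\ref{f:length}), $0\le j\le 2n/M-1$.
For such an index, $f(i/n)=u_le^{j/n}$ belongs to
$$
 P_j=e^{j/n}\cdot\{u_0,\dots,u_{M-1}\}\,,
$$
an arithmetic progression of length $M$.
A Sidon subset of $P_j$ with $s$ elements has $\binom s2$ distinct positive differences, so $\binom s2\le M-1$ and $s\le2M^{1/2}$.
Summing over $j$, we obtain
$$
 S(A)\le nM^{-1/2}+\frac{2n}M\cdot2M^{1/2}=5nM^{-1/2}\ll_k n^{1-\frac1{3k+3}}\,.
$$
$\hfill\Box$

\end{document}
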